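\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amsfonts, amssymb, amsthm}
\usepackage[top=1in, bottom=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\er}[3]{\mathcal{G}^{(#2)}_{#1 , #3}}

\title{\vspace*{-.8in}Transferring Stopping Times from Random Graphs\\ to Random Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

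\begin{document}
\maketitle

\begin{abstract}
We prove a transference principle for stopping times. Let $\cF$ be any family of graphs with $O(n)$ edges, and suppose the random graph process is likely to contain a member of $\cF$ as soon as its minimum degree reaches $k$. We show that, for each $r\geq 3$, the random $r$-graph process is then likely to contain a Berge copy of a member of $\cF$ as soon as its own minimum degree reaches $k$. Nothing is assumed about the structure of $\cF$, the bound $O(n)$ is best possible, and graphs may be replaced by $t$-graphs for any $2\le t<r$. The case of Hamiltonian cycles is a theorem of Bal, Berkowitz, Devlin, and Schacht. We also transfer the sharp threshold of every bounded-degree family whose threshold is $\omega(\log n/n)$, and we obtain the stopping time for Berge clique factors.
\end{abstract}

\section{Introduction}

By an $r$-graph we mean a set of $r$-element subsets of $[n]=\{1,\ldots,n\}$. If $F$ is a $t$-graph and $H$ is a hypergraph, both on $[n]$, then a \textit{Berge copy} of $F$ in $H$ is an injection $\phi\colon F\to H$ with $f\subseteq\phi(f)$ for every $f\in F$ (see \cite{GP}). For a family $\cF$ of $t$-graphs on $[n]$, we say $H$ \textit{has a Berge-$\cF$} if it has a Berge copy of some member of $\cF$. For instance, when $\cF$ consists of all $n$-cycles, a Berge-$\cF$ is a Hamiltonian Berge cycle. We write $\er{n}{r}{p}$ for the binomial random $r$-graph. The \textit{random $r$-graph process} adds the $r$-subsets of $[n]$ one by one in uniformly random order, and $\cH^{(r)}_k$ denotes its first $r$-graph of minimum degree at least $k$. An event holds \textit{whp} if its probability tends to $1$ as $n\to\infty$, where $n$ may be restricted by divisibility conditions.

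For graphs, many global structures appear at the very step when the minimum degree permits them. Results of this kind are called \textit{stopping-time} (or hitting-time) theorems. They are known for Hamiltonicity \cite{AKS,Bol}, for perfect matchings and $k$-connectivity \cite{BT}, and for rigidity \cite{LNPR}, among others. In hypergraphs they are known for perfect matchings \cite{Kahn} and loose Hamiltonian cycles \cite{LL}. Work on spanning Berge copies in random hypergraphs has centred on cycles (see \cite{CEP,Poole} and the survey \cite{Frieze}), and our starting point is the following.

\begin{theorem}[Bal, Berkowitz, Devlin, Schacht \cite{BBDS}]\label{thm:BBDS}
For fixed $r\geq 3$, whp $\cH^{(r)}_2$ has a Hamiltonian Berge cycle.
\end{theorem}

\noindent One might hope to deduce this from the graph case by choosing a random pair inside each edge. But $\cH^{(r)}_2$ has about $\frac nr\log n$ edges, while a random graph needs about $\frac n2\log n$, so this misses even the leading constant. Accordingly, the proof in \cite{BBDS} redevelops the rotation--extension method for hypergraphs.

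We show that no argument specific to cycles is needed. Every minimum-degree stopping-time theorem with a certificate of linear size implies its Berge analogue in all higher uniformities.

\begin{theorem}\label{thm:main}
Fix integers $r>t\geq 2$ and $k\geq 1$, and a constant $K>0$. Let $\cF=\cF_n$ be any family of $t$-graphs on $[n]$, each with at most $Kn$ edges. If whp $\cH^{(t)}_k$ contains a member of $\cF$, then whp $\cH^{(r)}_k$ has a Berge-$\cF$.
\end{theorem}

\noindent The family need not be closed under isomorphism, and its members may have large degrees. With the theorem of Ajtai, Koml\'os, and Szemer\'edi \cite{AKS} and Bollob\'as \cite{Bol} as input, we recover Theorem \ref{thm:BBDS}. Here are some other instances.

\begin{corollary}\label{cor:examples}
For fixed $r\geq 3$ and $k\geq 1$, each of the following holds whp.
\begin{itemize}
\item[(i)] $\cH^{(r)}_k$ has a Berge copy of a $k$-connected graph on $[n]$.
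\item[(ii)] $\cH^{(r)}_k$ has a Berge copy of a graph on $[n]$ that is generically rigid in $\mathbb{R}^k$.
\item[(iii)] If $2\le t<r$ and $t\mid n$, then $[n]$ splits into $t$-sets lying in distinct edges of $\cH^{(r)}_1$.
\item[(iv)] If $r\geq 4$ and $n$ is even, then $\cH^{(r)}_1$ has a Berge copy of a $3$-uniform loose Hamiltonian cycle.
\end{itemize}
\end{corollary}

\noindent Indeed, whp $\cH^{(2)}_k$ is $k$-connected \cite{BT} and generically rigid in $\mathbb{R}^k$ \cite{LNPR}. Each of these properties is certified by at most $kn$ edges (by \cite{NI}, and by a basis of the rigidity matroid). Also, whp $\cH^{(t)}_1$ has a perfect matching if $t\mid n$ \cite{BT,Kahn}, and $\cH^{(3)}_1$ has a loose Hamiltonian cycle if $n$ is even \cite{LL}.

The size restriction in Theorem \ref{thm:main} cannot be relaxed at all.

\begin{proposition}\label{prop:sharp}
For all fixed $r>t\geq 2$ and $k\geq 1$, and every function $K(n)\to\infty$, there is a family $\cF$ of $t$-graphs with at most $K(n)n$ edges each such that whp $\cH^{(t)}_k$ contains a member of $\cF$, but whp $\cH^{(r)}_k$ has no Berge-$\cF$.
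\end{proposition}

In Theorem \ref{thm:main}, the two models are compared at equal vertex degrees. For denser structures a different rule applies: the models should be compared at equal densities of covered pairs.

\begin{theorem}\label{thm:dense}
For every $r\geq 3$ and $a>0$ there is a constant $C$ for which the following holds. Let $n\geq r$ and $0<q<1$, and let $p=1-(1-q)^{\binom{n-2}{r-2}}$ be the probability that a given pair lies in an edge of $\er{n}{r}{q}$. Let $\cF$ be any family of graphs on $[n]$ with maximum degree at most $\Delta$, where $\Delta\geq1$. If $0<\eps\leq 1/2$ and $\eps^2np\geq C\Delta\log n$, then
\begin{align*}
\PP\big(\er{n}{r}{q}\text{ has a Berge-}\cF\big)&\leq \PP\big(\er{n}{2}{p}\text{ contains a member of }\cF\big),\\
\PP\big(\er{n}{r}{q}\text{ has a Berge-}\cF\big)&\geq \PP\big(\er{n}{2}{(1-\eps)p}\text{ contains a member of }\cF\big)-n^{-a}.
\end{align*}
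\end{theorem}

\noindent The upper bound is a version of McDiarmid's coupling inequality \cite{McD}; the new part is the lower bound. Together they show that if a bounded-degree family has a sharp threshold $p^*$ with $\log n/n\ll p^*\ll 1$, then its Berge copies have the sharp threshold $p^*/\binom{n-2}{r-2}$. For example, the square of a Hamiltonian cycle has $p^*=\sqrt{e/n}$ \cite{Zhu}, so its Berge copies appear at $q\sim (r-2)!\sqrt{e}\,n^{3/2-r}$. The rule fails when $p^*$ has order $\log n/n$, since by Theorem \ref{thm:BBDS} Hamiltonian Berge cycles appear only at $p\sim(r-1)\log n/n$.

Theorem \ref{thm:dense} is precise enough to give stopping times as well. Say that a vertex $v$ is \textit{$j$-covered} in $H$ if $H$ has a Berge copy of some $j$-clique containing $v$.

\begin{theorem}\label{thm:factor}
Fix $r,j\geq 3$, and let $j\mid n$. Then whp the random $r$-graph process has a Berge copy of a $K_j$-factor as soon as every vertex is $j$-covered.
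\end{theorem}

The input here is the stopping-time theorem for clique factors of Heckel, Kaufmann, M\"uller, and Pasch \cite{HKMP}. Their work is also the closest precedent we know for Theorem \ref{thm:main}: building on Riordan's coupling \cite{Rio}, they transfer a stopping time from random hypergraphs to the cliques of a random graph. We do not construct a coupling. Instead we deform one model continuously into the other and compare derivatives, in the spirit of Aizenman and Grimmett \cite{AG} and of the interpolation method \cite{BGT}. A loss governed by the size of the certificate also occurs in the rainbow coupling of Ferber and Krivelevich \cite{FK}. The fact that a stopped process is biased by its number of critical edges is used in the reductions of Kahn \cite{KahnAs} and of Le\'on and Liu \cite{LL}. We do not treat the weak Berge cycles or the $k$-out model that are also studied in \cite{BBDS}.

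Theorem \ref{thm:main} is proved in Section \ref{sec:stopping}, Theorem \ref{thm:dense} in Section \ref{sec:dense}, and Theorem \ref{thm:factor} in Section \ref{sec:factor}. The Appendix contains two routine estimates and the proof of Proposition \ref{prop:sharp}. Logarithms are to base $e$.

\section{Stopping time result for Berge copies}\label{sec:stopping}

We work in continuous time. Give each $r$-set an independent Poisson clock of rate $1/\binom nr$. Let $\Pi^{(r)}(y)$ be the multiset of arrivals up to time $y$, and let $H^{(r)}(y)$ be its support. We call the individual arrivals \textit{points}, and we drop the superscript when it is $r$. Then $H(y)$ is distributed as $\er{n}{r}{q}$ with $q=1-\exp(-y/\binom nr)$, and the successive values of $H(y)$ form the random $r$-graph process.

We use two standard identities (see \cite{LP}). If $e$ is a uniformly random $r$-set independent of $\Pi(y)$, and $\Phi,\Psi$ are bounded functions, then
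\begin{align}
\frac{d}{dy}\,\EE\,\Phi(\Pi(y))&=\EE\big[\Phi(\Pi(y)+e)-\Phi(\Pi(y))\big],\label{russo}\\
\EE\sum_{h\in\Pi(y)}\Psi(\Pi(y)-h,\,h)&=y\,\EE\,\Psi(\Pi(y),e).\label{mecke}
\end{align}
These are the Poisson form of Russo's formula and the Mecke equation. Both follow by conditioning on the number of points.

\begin{definition}
Given an increasing property $\cA$ and a configuration $\omega\notin\cA$, a \emph{booster} is a set whose addition to $\omega$ produces a configuration in $\cA$. Configurations in $\cA$ have no boosters.
\end{definition}

\subsection{Statements of Lemmas}

The proof has three ingredients.
\begin{itemize}
\item[(i)] At equal expected degrees, the two models are asymptotically equally likely to have minimum degree at least $k$ (Lemma \ref{lem:degrees}).
\item[(ii)] Replacing $t$-sets by $r$-sets at equal expected degrees delays the appearance of $\cF$ by $O(n)$ steps (Lemma \ref{lem:compare}).
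\item[(iii)] A property that whp holds within $O(n)$ steps of the stopping time whp holds at the stopping time itself (Lemma \ref{lem:nolag}).
\end{itemize}

The first of these is standard.

\begin{lemma}\label{lem:degrees}
Fix $r\geq 2$, $k\geq 1$, and $c\in\mathbb{R}$, and put $\mu_c=e^{-c}/(k-1)!$. At time $y=\frac nr(\log n+(k-1)\log\log n+c)$, the number of vertices of degree less than $k$ in $H^{(r)}(y)$ has expectation $\mu_c+o(1)$ and converges in distribution to a Poisson variable of mean $\mu_c$.
\end{lemma}

In the next lemma and its proof, repeated points count as different edges, both for the minimum degree $\delta$ and for Berge copies.

\begin{lemma}\label{lem:compare}
Let $n\geq r>t\geq 2$, $\lambda=r/t$, $k\geq 0$, and $m,w>0$. Let $\cF$ be a family of $t$-graphs on $[n]$, each with at most $s$ edges. Then
\begin{multline*}
\PP\Big(\delta\big(\Pi^{(r)}(m)\big)\geq k\text{ and }\Pi^{(r)}(m+\lambda s+2w)\text{ has a Berge-}\cF\Big)\\
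\geq\PP\Big(\delta\big(\Pi^{(t)}(\lambda m)\big)\geq k\text{ and }\Pi^{(t)}(\lambda m)\text{ contains a member of }\cF\Big)-\lambda m\Big(\frac{r^2}{n^2}+\frac1{w^2}\Big).
\end{multline*}
\end{lemma}

We state the last lemma for general local obstructions, since it is needed again in Section \ref{sec:factor}.

\begin{lemma}\label{lem:nolag}
Fix $r$ and $\kappa$. Let $\cP$ and $\cQ_v$, for $v\in[n]$, be increasing properties of $r$-graphs on $[n]$, where every minimal member of each $\cQ_v$ has at most $\kappa$ edges. Put $\cQ=\bigcap_v\cQ_v$, and let $U(y)$ count the vertices $v$ with $H(y)\notin\cQ_v$. Let $y_0=y_0(n)>0$ and $L=L(n)\to\infty$, and write $y_c=y_0(1+c/L)$. Suppose that
\begin{itemize}
\item[(A1)] $\EE\,U(y_c)=O(1)$ for each fixed $c\in\mathbb{R}$;
\item[(A2)] $\PP(H(y_c)\in\cQ)$ converges for each fixed $c$, and the limit tends to $0$ as $c\to-\infty$ and to $1$ as $c\to\infty$;
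\item[(A3)] there is a constant $A\geq 0$ such that $\PP\big(H(y_c)\in\cQ,\ H(y_{c+A})\notin\cP\big)\to0$ for each fixed $c$.
\end{itemize}
Then whp $H(T)\in\cP$, where $T$ is the first time at which $H(T)\in\cQ$.
\end{lemma}

\subsection{Why the lemmas suffice}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We apply Lemma \ref{lem:nolag}. Let $\cQ_v$ say that $v$ has degree at least $k$, and let $\cP$ say that there is a Berge-$\cF$. Take $\kappa=k$, $L=\log n+(k-1)\log\log n$, and $y_0=nL/r$, so that $y_c=n(L+c)/r$. Lemma \ref{lem:degrees} gives (A1) and (A2), with $\PP(H(y_c)\in\cQ)\to e^{-\mu_c}$.

For (A3), put $\lambda=r/t$ and $A=r(\lambda K+2)$, and fix $c$. Since $\lambda y_c=n(L+c)/t$, the $t$-graph $H^{(t)}(\lambda y_c)$ has minimum degree at least $k$ with probability $e^{-\mu_c}+o(1)$. When it does, it contains the stopped $t$-graph process. By hypothesis, then, with probability $e^{-\mu_c}+o(1)$ it both has minimum degree at least $k$ and contains a member of $\cF$. These two properties pass to the multiset $\Pi^{(t)}(\lambda y_c)$.

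Now use Lemma \ref{lem:compare} with $m=y_c$, $s=Kn$, and $w=n$. We have $m+\lambda s+2w=y_{c+A}$, and the error term is $O(\log n/n)$. Since $r\geq3$, the probability that $\Pi(y_{c+A})$ has a repeated point is $O(y_{c+A}^2/n^r)=o(1)$. Therefore
\[
\PP\big(H(y_c)\in\cQ,\ H(y_{c+A})\in\cP\big)\geq e^{-\mu_c}-o(1)=\PP\big(H(y_c)\in\cQ\big)-o(1),
\]
which is (A3). As $H(T)$ is distributed as $\cH^{(r)}_k$, the theorem follows.
\end{proof}

\subsection{Proofs of Lemmas}

\begin{proof}[Proof of Lemma \ref{lem:compare}]
For $x,y,z\geq0$, let $\omega=(X,Y,Z)$ consist of independent copies of $\Pi^{(t)}(x)$, $\Pi^{(r)}(y)$, and $\Pi^{(r)}(z)$. The points of $Z$ are spare edges, which may be used in a Berge copy but do not count towards degrees. Thus we define
\[
\cD=\{\delta(X+Y)\geq k\},\qquad \cB=\{X+Y+Z\text{ has a Berge-}\cF\},\qquad f(x,y,z)=\PP(\cD\cap\cB).
\]
The lemma asserts that
\begin{equation}\label{goal}
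f(0,m,\lambda s+2w)\geq f(\lambda m,0,0)-\lambda m\big(r^2/n^2+1/w^2\big).
\end{equation}

Boosters refer to the property $\cD\cap\cB$. Let $\alpha=\alpha(\omega)$ be the proportion of $t$-sets that are boosters when added to $X$, and let $\beta=\beta(\omega)$ be the proportion of $r$-sets that are boosters when added to $Y$. The function $f$ is smooth, and by \eqref{russo} its partial derivatives are
\begin{equation}\label{partials}
f_x=\EE\,\alpha,\qquad f_y=\EE\,\beta,\qquad f_z=\EE[\beta\one_\cD].
\end{equation}
We will show that $f_y$ is nearly as large as $\lambda f_x$, and pay for the difference by increasing $z$.

\medskip
\textbf{Step I: one $r$-set is almost worth $\lambda$ $t$-sets.}
Every $r$-set that contains a booster $t$-set is itself a booster. In particular $\alpha\leq\beta$. We claim that
\begin{equation}\label{KK}
1-\beta\leq(1-\alpha)^\lambda.
\end{equation}
This is clear if $\beta=1$. Otherwise, write the number of non-booster $r$-sets as $\binom br$ with $b\in[r,n]$ real. By Lov\'asz's form of the Kruskal--Katona theorem \cite[Exercise 13.31]{Lov}, these sets contain at least $\binom bt$ distinct $t$-sets, and none of those is a booster. Hence
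\[
1-\beta=\prod_{i=0}^{r-1}\frac{b-i}{n-i}\qquad\text{and}\qquad 1-\alpha\geq\prod_{i=0}^{t-1}\frac{b-i}{n-i}.
\]
The factors are non-increasing in $i$, so \eqref{KK} follows. Since $(1-\alpha)^\lambda\leq e^{-\lambda\alpha}\leq1/(1+\lambda\alpha)$, we obtain $\lambda\alpha-\beta\leq\lambda\alpha\beta$.

If $\omega\notin\cD$, then every booster contains a fixed vertex of degree less than $k$, and so $\alpha\beta\leq r^2/n^2$. Taking expectations,
\begin{equation}\label{stepI}
\lambda f_x-f_y\leq\lambda\Big(\frac{r^2}{n^2}+\EE[\alpha\beta\one_\cD]\Big).
\end{equation}

\medskip
\textbf{Step II: the quadratic term.}
Suppose $N=x+y>0$. Put $\gamma=(x\alpha+y\beta)/N$ and $g(x,y,z)=\EE[\gamma\one_\cD]$. Then $\alpha\leq\gamma\leq\beta$, so \eqref{partials} gives
\begin{equation}\label{gbound}
0\leq g\leq f_z.
\end{equation}
Let $h$ be a random new point of $X+Y$: with probability $x/N$ it is a uniform $t$-set added to $X$, and otherwise it is a uniform $r$-set added to $Y$. Independently, let $e$ be a uniform $r$-set added to $Z$. Then $g=\EE\big[\one_\cD(\omega)(\one_\cB(\omega+h)-\one_\cB(\omega))\big]$. Because $\cD$ does not depend on $Z$, formula \eqref{russo} yields
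\[
g_z=\EE\Big[\one_\cD(\omega)\big(\one_\cB(\omega+h+e)-\one_\cB(\omega+h)-\one_\cB(\omega+e)+\one_\cB(\omega)\big)\Big].
\]
The second difference here is $-1$ if $\omega\notin\cB$ and each of $h,e$ alone produces $\cB$. It is $+1$ if neither alone produces $\cB$ but the two together do, and it is $0$ otherwise. Consequently
\[
g_z=J-\EE[\gamma\beta\one_\cD],\qquad\text{where}\quad J=\PP\big(\omega\in\cD,\ \omega+h\notin\cB,\ \omega+e\notin\cB,\ \omega+h+e\in\cB\big).
\]

To bound $J$, apply \eqref{mecke} to $X$ and to $Y$. This gives
\[
NJ=\EE\,\#\big\{h\in X+Y\ :\ \omega-h\in\cD,\ \omega\notin\cB,\ \omega-h+e\notin\cB,\ \omega+e\in\cB\big\}.
\]
The count is zero unless $\omega\in\cD\setminus\cB$ and $\omega+e\in\cB$, an event of probability $f_z$. On that event, fix one Berge-$\cF$ in $\omega+e$. It must use every point being counted, so the count is at most $s$. Thus $J\leq sf_z/N$, and
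\begin{equation}\label{stepII}
\EE[\alpha\beta\one_\cD]\leq\EE[\gamma\beta\one_\cD]=J-g_z\leq\frac sN f_z-g_z.
\end{equation}

\medskip
\textbf{Step III: integration.}
For $0\leq u\leq m$ and $0\leq\zeta\leq2w$, let
\[
P(u,\zeta)=\big(\lambda(m-u),\ u,\ \zeta+\lambda su/m\big).
\]
At each of these points $N\geq m$. So \eqref{stepI} and \eqref{stepII}, with all derivatives evaluated at $P=P(u,\zeta)$, imply
\begin{equation}\label{flow}
\frac{\partial}{\partial u}f(P)=-\lambda f_x+f_y+\frac{\lambda s}{m}f_z\ \geq\ -\frac{\lambda r^2}{n^2}+\lambda g_z.
\end{equation}
We deal with the last term by averaging over $\zeta$. Let $\psi(\zeta)=(w-|\zeta-w|)/w^2$. This is a probability density on $[0,2w]$ that vanishes at both ends and has slope $\pm1/w^2$. Integrating by parts and using \eqref{gbound} and $0\le f\le 1$,
\[
\int_0^{2w}\psi(\zeta)\,g_z(P)\,d\zeta=-\int_0^{2w}\psi'(\zeta)\,g(P)\,d\zeta\ \geq\ -\frac1{w^2}\int_0^{2w}f_z(P)\,d\zeta\ \geq\ -\frac1{w^2}.
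\]
Now multiply \eqref{flow} by $\psi(\zeta)$ and integrate over $\zeta$ and $u$. We get
\[
\int_0^{2w}\psi(\zeta)f(0,m,\zeta+\lambda s)\,d\zeta\ \geq\ \int_0^{2w}\psi(\zeta)f(\lambda m,0,\zeta)\,d\zeta-\lambda m\Big(\frac{r^2}{n^2}+\frac1{w^2}\Big).
\]
Since $f$ is non-decreasing in $z$, this proves \eqref{goal}.
\end{proof}

\hrulefill

\begin{proof}[Proof of Lemma \ref{lem:nolag}]
We say that a multiset has a property when its support does. Write $\rho(y)=\PP(H(y)\in\cQ\setminus\cP)$.

\medskip
\textbf{Step I: $\rho(y_c)\to0$ for each fixed $c$.}
Given $\Pi(y_c)$, we obtain $\Pi(y_{c-A})$ by deleting each point independently with probability $\eta=1-y_{c-A}/y_c=o(1)$. Let $p_v$ be the conditional probability that $H(y_{c-A})\notin\cQ_v$, and let $S=\sum_vp_v$. By (A1), we have $\EE S=\EE\,U(y_{c-A})=O(1)$.

If $H(y_c)\in\cQ$, then each $\cQ_v$ is certified by at most $\kappa$ points, so $p_v\leq\kappa\eta\leq1/2$ for large $n$. In that case Harris's inequality gives
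\[
\PP\big(H(y_{c-A})\in\cQ\ \big|\ \Pi(y_c)\big)\geq\prod_v(1-p_v)\geq4^{-S}.
\]
Hence, for any fixed $M>0$,
\[
\rho(y_c)\leq\PP(S>M)+4^M\,\PP\big(H(y_{c-A})\in\cQ,\ H(y_c)\notin\cP\big)\leq\frac{\EE S}{M}+o(1),
\]
where we used (A3) at $c-A$. As $M$ is arbitrary, $\rho(y_c)\to0$.

\medskip
Call a point $h$ of a multiset $\Pi\in\cQ$ \textit{critical} if $\Pi-h\notin\cQ$, and let $\nu(\Pi)$ be the number of critical points. Fix $C,M>0$, and let $I=(y_{-C},y_C]$.

\medskip
\textbf{Step II: stopping with few critical points.}
Let $\cE$ be the set of multisets $\Pi\in\cQ\setminus\cP$ with $\nu(\Pi)\leq ML$. Points arrive at total rate $1$, so by \eqref{mecke},
\begin{align*}
\PP\big(T\in I,\ \Pi(T)\in\cE\big)&=\int_I\PP\big(\Pi(y)\notin\cQ,\ \Pi(y)+e\in\cE\big)\,dy
=\int_I\EE\big[\nu(\Pi(y))\one_\cE(\Pi(y))\big]\frac{dy}{y}\\
&\leq ML\int_I\rho(y)\,\frac{dy}{y}=M\int_{-C}^{C}\frac{\rho(y_c)}{1+c/L}\,dc.
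\end{align*}
This tends to $0$ by Step I and bounded convergence.

\medskip
\textbf{Step III: stopping with many critical points.}
Condition on $T$, on the point arriving at time $T$, and on the multiset $\Pi(T)$, and suppose that $T\in I$ and $\nu(\Pi(T))>ML$. Because $\cQ$ is increasing, whether the process stops at this arrival depends on the earlier points only through their multiset. So the earlier arrival times are conditionally independent and uniform on $[0,T]$. In particular, each point of $\Pi(T)$ arrived after time $y_{-C-1}$ with conditional probability at least $1-y_{-C-1}/y_{-C}\geq1/L$.

The removal of a critical point destroys some $\cQ_v$, and for each $v$ at most $\kappa$ points do this. So more than $ML/\kappa$ vertices $v$ have a point whose removal destroys $\cQ_v$. If that point arrived after $y_{-C-1}$, then $v$ is counted by $U(y_{-C-1})$. The conditional expectation of $U(y_{-C-1})$ is therefore at least $M/\kappa$, and so
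\[
\PP\big(T\in I,\ \nu(\Pi(T))>ML\big)\leq\frac{\kappa}{M}\,\EE\,U(y_{-C-1}).
\]

\medskip
Steps II and III together show that
\[
\PP\big(H(T)\notin\cP\big)\leq\PP(T\notin I)+\frac{\kappa}{M}\,\EE\,U(y_{-C-1})+o(1).
\]
Let $n\to\infty$, then $M\to\infty$ using (A1), and finally $C\to\infty$ using (A2).
\end{proof}

\hrulefill

Lemma \ref{lem:degrees} is an application of the method of moments, and is proved in Appendix \ref{app:poisson}.

\section{Berge copies in denser hypergraphs}\label{sec:dense}

An $r$-set contains $R=\binom r2$ pairs, so it is worth about $R$ random pairs provided that it rarely contains two boosters. This can fail only when some vertex lies in a large proportion of booster pairs. We will show that such vertices are very unlikely when degrees are large. To do so, we restrict attention to Berge copies that use few edges at each vertex.

\begin{proof}[Proof of Theorem \ref{thm:dense}]
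Define $m$ by $q=1-\exp(-m/\binom nr)$. Since $R/\binom n2=\binom{n-2}{r-2}/\binom nr$, we have $p=1-\exp(-Rm/\binom n2)$. Thus $H^{(r)}(m)$ and $H^{(2)}(Rm)$ are distributed as $\er{n}{r}{q}$ and $\er{n}{2}{p}$.

Let $\omega$ be the union of independent copies of $\Pi^{(2)}(x)$ and $\Pi^{(r)}(y)$. In this proof, Berge copies are taken in the support of $\omega$, so they use distinct sets. For an increasing property $\cA$, let $f(x,y)=\PP(\omega\in\cA)$, and let $\alpha$ and $\beta$ be the proportions of pairs and of $r$-sets that are boosters. As before, $f_x=\EE\,\alpha$ and $f_y=\EE\,\beta$.

For the upper bound, let $\cA$ be the property of having a Berge-$\cF$. If an $r$-set is a booster, then so is the pair it represents in the resulting copy. Hence $\beta\leq R\alpha$, and $f(R(m-u),u)$ is non-increasing in $u$. This gives $f(0,m)\leq f(Rm,0)$, as required.

\hrulefill

For the lower bound, put
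\[
\ell=\lceil 4r^2\Delta/\eps\rceil\leq 5r^2\Delta/\eps\qquad\text{and}\qquad\theta=\frac{\eps}{4R}\geq\frac{\eps}{2r^2}.
\]
By taking $C$ large, we may assume that $n$ is large in terms of $r$ and $a$, and that $\eps^2n\geq80r^2\Delta$. The \textit{load} of a vertex $v$ in a Berge copy $\phi$ of $F$ is the number of $e\in F$ with $v\in\phi(e)\setminus e$. Call the copy \textit{tame} if all loads are at most $\ell$, and now let $\cA$ be the property of having a tame Berge-$\cF$. A tame copy uses at most $\Delta+\ell\leq2\ell$ sets through each vertex. Call $v$ \textit{heavy} if it lies in at least $\theta n$ booster pairs.

\medskip
\textbf{Step I: if a pair $e$ is a booster, then a uniform $r$-set $S\supseteq e$ is a booster with probability at least $1-\eps/2$.}
Fix a tame copy in $\omega+e$. Its loads sum to at most $r\Delta n/2$, so at most $r\Delta n/(2\ell)$ vertices have load $\ell$. The probability that $S\setminus e$ contains one of them is at most $r^2\Delta/\ell\leq\eps/4$. The probability that the copy already uses $S$ is at most $2\ell/\binom{n-2}{r-2}\leq4\ell/n\leq\eps/4$. If neither happens, then replacing $e$ by $S$ gives a tame copy in $\omega+S$.

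\medskip
\textbf{Step II: comparing derivatives.}
Let $B$ be the graph of booster pairs with no heavy endpoint, and let $\alpha'=|B|/\binom n2$. If there are $b$ heavy vertices, then $\alpha\leq\alpha'+2b/n$. The graph $B$ has maximum degree less than $\theta n$. So for $e\in B$, the expected number of other pairs of $B$ inside a uniform $r$-set $S\supseteq e$ is at most
\[
2\theta n\,\frac{r-2}{n-2}+\frac{\theta n^2}{2}\cdot\frac{(r-2)(r-3)}{(n-2)(n-3)}\leq2\theta(R-1)\leq\frac\eps2.
\]
With Step I, this shows that at least $(1-\eps)\binom{n-2}{r-2}$ booster $r$-sets contain $e$ and no other pair of $B$. Summing over $e\in B$ gives $\beta\geq(1-\eps)R\alpha'$, and therefore
\begin{equation}\label{dense-derivative}
f_y-(1-\eps)Rf_x\geq-2R\,\max_v\PP(v\text{ is heavy}).
\end{equation}

\medskip
\textbf{Step III: heavy vertices are rare.}
Fix $v$, and let $D=(2x+ry)/n$ be the expected number of points containing $v$. Form $\omega'$ from $\omega$ by deleting each such point independently with probability $\eta=1/(4\ell)$. Let $\cE$ be the event that $v$ lies in at least $\theta n/4$ booster pairs of $\omega'$.

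Suppose $v$ is heavy in $\omega$. Then neither $\omega$ nor $\omega'$ is in $\cA$. Each booster pair of $\omega$ is still a booster of $\omega'$ with probability at least $1-2\ell\eta=1/2$, since a tame copy needs at most $2\ell$ points through $v$. So with probability at least $1/3$, at least a quarter of the booster pairs at $v$ survive. Hence
\[
\PP(v\text{ is heavy})\leq3\,\PP(\cE\text{ holds and }\omega\notin\cA).
\]

On the other hand, the deleted points form a Poisson process of total mean $\eta D$, independent of $\omega'$. Each of its points is a uniform pair or a uniform $r$-set through $v$. Given $\omega'$ satisfying $\cE$, a uniform pair through $v$ is a booster with probability at least $\theta/4$. Extending that pair at random and using Step I, a uniform $r$-set through $v$ is a booster with probability at least $\theta/8$. If $\omega\notin\cA$, then no deleted point is a booster of $\omega'$. We conclude that
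\begin{equation}\label{heavy}
\PP(v\text{ is heavy})\leq3\exp\Big(-\frac{\eta D\theta}{8}\Big)\leq3\exp\Big(-\frac{\eps^2D}{320r^4\Delta}\Big).
\end{equation}

\medskip
\textbf{Step IV: integration.}
On the segment $(x,y)=((1-\eps)R(m-u),u)$, $0\leq u\leq m$, we have $D\geq m/n$. Put $\xi=\eps^2m/(320r^4\Delta n)$. Then \eqref{dense-derivative} and \eqref{heavy} give
\[
f(0,m)\geq f((1-\eps)Rm,0)-6Rm\,e^{-\xi}.
\]
Since $m\geq p\binom n2/R\geq pn^2/r^2$, we have $\xi\geq C\log n/(320r^6)$. Since $\Delta/\eps^2\leq n$, we also have $m\leq320r^4n^2\xi$. So $6Rm\,e^{-\xi}\leq n^{-a}$ when $C$ is large enough.

Finally, $f(0,m)$ is at most the probability that $\er{n}{r}{q}$ has a Berge-$\cF$. A copy made of pairs is always tame, so $f((1-\eps)Rm,0)$ is the probability that $H^{(2)}((1-\eps)Rm)$ contains a member of $\cF$. This random graph has edge probability $1-(1-p)^{1-\eps}\geq(1-\eps)p$, which completes the proof.
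\end{proof}

\section{Berge clique factors}\label{sec:factor}

Heckel, Kaufmann, M\"uller, and Pasch \cite{HKMP} proved that for fixed $j\geq3$ and $j\mid n$, whp the random graph process has a $K_j$-factor as soon as every vertex lies in a $j$-clique. We combine this with a standard estimate, proved in Appendix \ref{app:poisson}.

\begin{lemma}\label{lem:cliques}
Fix $j\geq3$, $i\geq1$, and $c\in\mathbb{R}$, and suppose $\binom{n-1}{j-1}p^{\binom j2}=\log n+c+o(1)$. The probability that no $j$-clique of $\er{n}{2}{p}$ meets a given set of $i$ vertices is $(1+o(1))(e^{-c}/n)^i$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:factor}]
We apply Lemma \ref{lem:nolag}. Let $\cQ_v$ say that $v$ is $j$-covered, and let $\cP$ say that there is a Berge copy of a $K_j$-factor. Take $\kappa=\binom j2$ and $L=\kappa\log n$. Define $p_0$ by $\binom{n-1}{j-1}p_0^{\kappa}=\log n$, and let $y_0=p_0\binom n2/R$.

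Fix $c$, and let $\eps=(\log n)^{-2}$. A given pair lies in an edge of $H(y_c)$ with probability $p=1-\exp(-p_0(1+c/L))$. Since $p_0=n^{-2/j+o(1)}$, both $p$ and $(1-\eps)p$ satisfy the hypothesis of Lemma \ref{lem:cliques}. Moreover $\eps^2np\geq n^{1/3-o(1)}$, so for large $n$ Theorem \ref{thm:dense} applies with $\Delta=j-1$ and any fixed $a$.

First apply it, with $a=i+1$, to the family of $j$-cliques meeting a given set of $i$ vertices. It shows that, with probability $(1+o(1))(e^{-c}/n)^i$, none of these vertices is $j$-covered in $H(y_c)$. So the $i$th factorial moment of $U(y_c)$ tends to $e^{-ic}$ for every $i$. Hence $\EE\,U(y_c)\to e^{-c}$ and $\PP(H(y_c)\in\cQ)\to e^{-e^{-c}}$, which gives (A1) and (A2).

By the same moment computation, every vertex of $\er{n}{2}{(1-\eps)p}$ lies in a $j$-clique with probability $e^{-e^{-c}}+o(1)$. By \cite{HKMP}, this graph has a $K_j$-factor with the same limiting probability. Applying Theorem \ref{thm:dense} to the family of $K_j$-factors, we get $\PP(H(y_c)\in\cP)\geq e^{-e^{-c}}-o(1)$. Since $\cP\subseteq\cQ$, it follows that $\PP(H(y_c)\in\cQ\setminus\cP)\to0$. This is (A3) with $A=0$.
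\end{proof}

\begin{thebibliography}{99}

\bibitem{AG} M. Aizenman and G. Grimmett. Strict monotonicity for critical points in percolation and ferromagnetic models. \textit{J. Stat. Phys.} 63 (1991), 817--835.

\bibitem{AKS} M. Ajtai, J. Koml\'os, and E. Szemer\'edi. First occurrence of Hamilton cycles in random graphs. \textit{Ann. Discrete Math.} 27 (1985), 173--178.

\bibitem{BBDS} D. Bal, R. Berkowitz, P. Devlin, and M. Schacht. Hamiltonian Berge cycles in random hypergraphs. \textit{Combin. Probab. Comput.} 30 (2021), 228--238.

\bibitem{BGT} M. Bayati, D. Gamarnik, and P. Tetali. Combinatorial approach to the interpolation method and scaling limits in sparse random graphs. \textit{Ann. Probab.} 41 (2013), 4080--4115.

\bibitem{Bol} B. Bollob\'as. The evolution of sparse graphs. In \textit{Graph Theory and Combinatorics}, Academic Press, 1984, 35--57.

\bibitem{BT} B. Bollob\'as and A. Thomason. Random graphs of small order. \textit{Ann. Discrete Math.} 28 (1985), 47--97.

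\bibitem{CEP} D. Clemens, J. Ehrenm\"uller, and Y. Person. A Dirac-type theorem for Berge cycles in random hypergraphs. arXiv:1903.09057.

\bibitem{FK} A. Ferber and M. Krivelevich. Rainbow Hamilton cycles in random graphs and hypergraphs. In \textit{Recent Trends in Combinatorics}, Springer, 2016, 167--189.

\bibitem{Frieze} A. Frieze. Hamilton cycles in random graphs: a bibliography. arXiv:1901.07139.

\bibitem{GP} D. Gerbner and C. Palmer. Extremal results for Berge hypergraphs. \textit{SIAM J. Discrete Math.} 31 (2017), 2314--2327.

\bibitem{HKMP} A. Heckel, M. Kaufmann, N. M\"uller, and M. Pasch. The hitting time of clique factors. arXiv:2302.08340.

\bibitem{JLR} S. Janson, T. {\L}uczak, and A. Ruci\'nski. \textit{Random Graphs}. Wiley, 2000.

\bibitem{Kahn} J. Kahn. Hitting times for Shamir's problem. \textit{Trans. Amer. Math. Soc.} 375 (2022), 627--668.

\bibitem{KahnAs} J. Kahn. Asymptotics for Shamir's problem. \textit{Adv. Math.} 422 (2023), 109019.

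\bibitem{LP} G. Last and M. Penrose. \textit{Lectures on the Poisson Process}. Cambridge University Press, 2018.

\bibitem{LL} J. Le\'on and X. Liu. Hitting time for loose Hamilton cycles in the random hypergraph process. arXiv:2610.29894.

\bibitem{LNPR} A. Lew, E. Nevo, Y. Peled, and O. E. Raz. Sharp threshold for rigidity of random graphs. \textit{Bull. Lond. Math. Soc.} 55 (2023), 490--501.

\bibitem{Lov} L. Lov\'asz. \textit{Combinatorial Problems and Exercises}, second edition. North-Holland, 1993.

\bibitem{McD} C. McDiarmid. Clutter percolation and random graphs. \textit{Math. Programming Stud.} 13 (1980), 17--25.

\bibitem{NI} H. Nagamochi and T. Ibaraki. A linear-time algorithm for finding a sparse $k$-connected spanning subgraph of a $k$-connected graph. \textit{Algorithmica} 7 (1992), 583--596.

\bibitem{Poole} D. Poole. On weak Hamiltonicity of a random hypergraph. arXiv:1410.7446.

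\bibitem{Rio} O. Riordan. Random cliques in random graphs and sharp thresholds for $F$-factors. \textit{Random Structures Algorithms} 61 (2022), 619--637.

\bibitem{Zhu} M. Zhukovskii. Sharp thresholds for spanning regular subgraphs. arXiv:2502.14794.

\end{thebibliography}

\appendix

\section{Proofs of Lemmas \ref{lem:degrees} and \ref{lem:cliques}}\label{app:poisson}

\begin{proof}[Proof of Lemma \ref{lem:degrees}]
Put $D=ry/n$, and fix a set $S$ of $i$ vertices. For $v\in S$, let $d_v$ count the edges of $H^{(r)}(y)$ that meet $S$ exactly in $v$. The $d_v$ are independent binomial variables with mean $D+o(1)$ and success probability $O(\log n/n)$. Thus
\[
\PP(d_v<k)=(1+o(1))\frac{D^{k-1}e^{-D}}{(k-1)!}=(1+o(1))\frac{\mu_c}{n}.
\]
Independently of the $d_v$, with probability $1-o(1)$ no edge meets $S$ more than once. So all vertices of $S$ have degree less than $k$ with probability $(1+o(1))(\mu_c/n)^i$. The $i$th factorial moment of the number of such vertices therefore tends to $\mu_c^i$ for every $i$, and the lemma follows.
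\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:cliques}]
The expected number of $j$-cliques meeting the given set is $\mu=i(\log n+c)+o(1)$. Since $p=n^{-2/j+o(1)}$, for $2\leq b\leq j-1$ the expected number of pairs of such cliques sharing exactly $b$ vertices is
\[
O\Big(\mu\,n^{j-b}p^{\binom j2-\binom b2}\Big)=n^{-(b-1)(1-b/j)+o(1)}=o(1).
\]
Janson's inequality \cite{JLR} bounds the probability in question from above by $e^{-\mu+o(1)}$. Harris's inequality bounds it from below by $\exp\big(-\mu/(1-p^{\binom j2})\big)=e^{-\mu-o(1)}$.
\end{proof}

\section{Proof of Proposition \ref{prop:sharp}}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
We may assume that $K=K(n)\leq\log\log n$. Let $L=\log n+(k-1)\log\log n$. Take a set $W$ of $\lfloor Kn/L\rfloor$ vertices, and put $\sigma=|W|/n$, so that $\sigma\to0$ and $\sigma L\to\infty$. Let
\[
s=\Big\lfloor n\sigma L\Big(1-\frac{2t-1}{4}\,\sigma\Big)\Big\rfloor\leq Kn,
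\]
and let $\cF$ consist of all $t$-graphs with exactly $s$ edges, each of which meets $W$.

Fix $c$ and $b\in\{t,r\}$. The proportion of $b$-sets that meet $W$ is $b\sigma\big(1-\frac{b-1}{2}\sigma+o(\sigma)\big)$. Since $c/L=o(\sigma)$, the number of edges of $H^{(b)}(n(L+c)/b)$ that meet $W$ is binomial with mean
\[
n\sigma L\Big(1-\frac{b-1}{2}\,\sigma+o(\sigma)\Big).
\]
For $b=t$ this mean exceeds $s$ by $(1/4+o(1))\sigma s$. For $b=r$ it falls short of $s$ by at least $(1/4-o(1))\sigma s$. As $\sigma s\gg\sqrt s$, Chebyshev's inequality shows that whp the count is at least $s$ when $b=t$, and less than $s$ when $b=r$.

By Lemma \ref{lem:degrees}, the time at which $H^{(b)}$ reaches minimum degree $k$ lies between $n(L-C)/b$ and $n(L+C)/b$ with a limiting probability that tends to $1$ as $C\to\infty$. So whp $\cH^{(t)}_k$ has at least $s$ edges meeting $W$, while $\cH^{(r)}_k$ has fewer than $s$. The former then contains a member of $\cF$, and the latter has no Berge-$\cF$.
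\end{proof}

\end{document}
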